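\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\newtheorem{PROP}{Proposition}
\newtheorem{LM}{Lemma}
\newtheorem{COR}{Corollary}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title[Classification of the algebras underlying $A_u(Q)$]
{Isomorphism Classification of the Algebras Underlying the Compact Quantum Groups $A_u(Q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang classified the compact quantum groups $A_u(Q)$, $Q>0$, by the eigenvalues of $Q$. We show that the same classification holds for the bare $C^*$-algebras when the multiplicities of the eigenvalues are large compared with their ratios. Some restriction is necessary, since the matrices of size two give exactly two $C^*$-algebras. For the canonical dense subalgebras, regarded only as associative algebras, the classification holds for all $Q>0$.
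\end{abstract}

\maketitle

\section*{Introduction}

Let $Q\in GL(n,\CC)$ be positive. Recall \cite{VW} that $A_u(Q)$ is the universal unital $C^*$-algebra on the entries of a matrix $u=(u_{ij})$ subject to
$$u^*u=I_n=uu^*,\qquad u^tQ\bar uQ^{-1}=I_n=Q\bar uQ^{-1}u^t .$$
The coproduct $u_{ij}\mapsto\sum_ku_{ik}\otimes u_{kj}$ makes it a compact quantum group. Write $Q\sim Q'$ if $Q'$ is unitarily conjugate to a positive multiple of $Q$ or of $Q^{-1}$. Wang proved in Theorem 1 of \cite{W} that the quantum groups $A_u(Q)$ and $A_u(Q')$ are isomorphic exactly when $Q\sim Q'$. Bichon, De Rijdt and Vaes \cite{BRV} later classified them up to monoidal equivalence. Both results depend on the coproduct.

Much less is known once the coproduct is forgotten. The $C^*$-algebras $A_u(I_n)$ are mutually non-isomorphic \cite{W1}. In general the characters and the finite dimensional representations of $A_u(Q)$ depend only on the multiplicities of the eigenvalues of $Q$ (cf.\ \cite{So}), and the $K$-groups are the same for all $Q$ of size $n\ge2$ \cite{VV}. For the standard deformations of compact Lie groups, the $C^*$-algebra does not depend on the parameter $q\in(0,1)$ at all, by Woronowicz \cite{Wo} for $SU_q(2)$ and Giselsson \cite{Gi} in general. We know of no earlier example of two non-isomorphic $C^*$-algebras $A_u(Q)$ with the same multiplicities. Can the eigenvalues be recovered from the algebra alone?

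We show that they can be recovered from the $C^*$-algebra when their multiplicities are large compared with their ratios (Theorem 1). This applies to $Q\otimes I_m$ for every $Q$ and all large $m$, and it yields a continuum of non-isomorphic $C^*$-algebras for each $n\ge 51$. The statement without any restriction on $Q$ is false (Theorem 2). It is true for the dense subalgebra $\cA_u(Q)$ generated by the $u_{ij}$ and $u_{ij}^*$, even if its involution is also forgotten (Theorem 3). The invariant behind Theorem 1 is the largest kernel that Chern classes can force on a corner of $u$, relative to its index. The use of Chern classes to separate $C^*$-algebras with the same $K$-groups goes back to Villadsen \cite{Vi} and Toms \cite{To}.

Throughout, $Q$ is diagonal, which is no loss of generality. Its distinct eigenvalues are $q_1<\dots<q_s$, with multiplicities $n_1,\dots,n_s$, and its {\em gaps} are the ratios $\lambda_i=q_{i+1}/q_i$. The data of $Q'$ carry primes. Thus $Q\sim Q'$ means that the sequences $(n_1,\lambda_1,n_2,\dots,\lambda_{s-1},n_s)$ for $Q$ and $Q'$ agree up to reversal. A representation always means a unital $*$-representation of the $C^*$-algebra.

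\section{The $C^*$-algebras $A_u(Q)$ with narrow gaps}

Call the gap $\lambda_i$ {\em narrow} if
$$\max(n_i,n_{i+1})\ \ge\ 2(\lfloor\lambda_i\rfloor+4)^2 .$$

\begin{THM}
Suppose that all gaps of $Q$ are narrow, and that either $s\le2$ or all $n_j\ge2$. Let $Q'$ be any positive invertible matrix. Then $A_u(Q)$ and $A_u(Q')$ are isomorphic as $C^*$-algebras if and only if $Q\sim Q'$.
\end{THM}

The following special cases are immediate.

\begin{COR}
{\rm (1).} For $n\ge51$, the $C^*$-algebras $A_u(\diag(1,\lambda I_{n-1}))$, $1<\lambda<2$, are mutually non-isomorphic.

{\rm (2).} Let $Q,Q'$ be arbitrary positive invertible matrices and $m\ge2(\|Q\|\|Q^{-1}\|+4)^2$. Then the $C^*$-algebras $A_u(Q\otimes I_m)$ and $A_u(Q'\otimes I_m)$ are isomorphic if and only if $Q\sim Q'$.
\end{COR}

In this section we prove an index inequality and match the gaps of $Q$ with those of $Q'$. The proof of Theorem 1 is completed in Sect.~2.

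Put $A=A_u(Q)$. Its relations say that $u$ and
$$\tilde u=Q^{-1/2}u^tQ^{1/2}$$
are unitary. Its characters are the maps $\chi_g:u\mapsto g$ with $g$ in $K=\prod_jU(n_j)$. We write $y\mapsto\hat y$ for the quotient map $A\to C(K)$, whose kernel is the commutator ideal. Let $u^{(j)}$ be the diagonal block of $u$ belonging to $q_j$, and let $a_l$ be the corner of $u$ belonging to $q_1,\dots,q_l$, so that $a_s=u$.

A representation $\pi$ is {\em essentially commutative} if it maps the commutator ideal into the compact operators. In that case $\pi(a_l)$ is Fredholm, and we put $r_l(\pi)=-\ind\pi(a_l)$.

\begin{PROP}
Let $\pi$ be essentially commutative and $1\le l<s$. Then
$$r_l(\pi)\ \ge\ (\lambda_l-1)\dim\ker\pi(a_l).$$
If $r_l(\pi)=0$, then $\pi(u)$ is the direct sum of $\pi(a_l)$ and the complementary corner.
\end{PROP}

\begin{proof}
We omit $\pi$ from the notation. Let $L$ be the set of indices belonging to $q_1,\dots,q_l$, and $R$ its complement. For $i\in L$ and $j\in R$ put $b_{ij}=u_{ij}$ and $c_{ij}=u_{ji}^*$. We claim that these operators are of trace class.

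The relations $u^*u=1=\tilde u^*\tilde u$ give
$$\sum_{k\in L}u_{ki}^*b_{kj}+\sum_{k\in R}c_{ik}u_{kj}=0,\qquad
\sum_{k\in R}Q_{kk}^{-1}u_{jk}^*b_{ik}+\sum_{k\in L}Q_{kk}^{-1}c_{kj}u_{ik}=0 .$$
Write this as $\Lambda z=0$, where $z=(b,c)$ and $\Lambda$ is a square matrix over the algebraic tensor product $A\odot A^{op}$, acting by left and right multiplications. Evaluating the left coefficients at $g\in K$ and the right ones at $h\in K$ gives the system
$$g_L^*b+c\,h_R=0,\qquad b\,Q_R^{-1}g_R^*+h_LQ_L^{-1}c=0$$
for scalar matrices $b,c$. A solution satisfies $\|b\|_2=\|c\|_2$ and $q_l^{-1}\|c\|_2\le q_{l+1}^{-1}\|b\|_2$, so it is zero. The projective tensor product $C(K)\hat\otimes C(K)$ is a commutative Banach algebra with spectrum $K\times K$. Hence the image of $\Lambda$ is invertible over it.

Approximating the inverse and lifting, we obtain a matrix $\Psi$ over $A\odot A^{op}$ with $1-\Psi\Lambda=\Theta_0+\Theta_1$. Here the projective norms of the entries of $\Theta_0$ have sum less than $1/2$, and each entry of $\Theta_1$ is a finite sum of tensors with one factor in the commutator ideal. These factors act as compact operators. Replace them by close finite rank operators and move the error into $\Theta_0$, keeping its norm below $1$. Then $z=\Theta_0z+\Theta_1z$ with $\Theta_1z$ of finite rank, and $z=\sum_k\Theta_0^k\Theta_1z$ converges in trace norm. This proves the claim, for every $l$.

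Recall that $\ind x=\Tr(1-x^*x)-\Tr(1-xx^*)$ when both operators are of trace class. By the claim this applies to $x=u^{(j)}$, and also to $x^t$, which is a diagonal block of $\tilde u$. The two traces are those of $n_j-\sum x_{ik}^*x_{ik}$ and $n_j-\sum x_{ik}x_{ik}^*$, so $\ind x=\ind x^t$. Summing over $j\le l$ shows that $a_l$ has the same index as the corresponding corner of $\tilde u$.

Let $B,C$ be the $L\times R$ and $R\times L$ blocks of $u$, and $\tilde B,\tilde C$ those of $\tilde u$. Then
$$r_l=\|B\|_2^2-\|C\|_2^2=\|\tilde B\|_2^2-\|\tilde C\|_2^2\ \ge\ \lambda_l\|C\|_2^2-\lambda_l^{-1}\|B\|_2^2 .$$
Hence $\|B\|_2^2\ge\lambda_l\|C\|_2^2$ and $r_l\ge(\lambda_l-1)\|C\|_2^2$. Since $C$ is isometric on $\ker a_l$, the inequality follows. If $r_l=0$, then $C=0$ and so $B=0$.
\end{proof}

Now let $\phi:A_u(Q')\to A$ be an isomorphism of $C^*$-algebras. Define the homeomorphism $f:K\to K'$ by $\chi_g\circ\phi=\chi_{f(g)}$. The classes $\delta_l=[\det\hat a_l]$, $1\le l\le s$, form a basis of $H^1(K;\ZZ)$. In particular $s=s'$.

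\begin{PROP}
{\rm (1).} There is a permutation $\rho$ of $\{1,\dots,s-1\}$ such that $f^*\delta'_{\rho(i)}\in\delta_i+\ZZ\delta_s$.

{\rm (2).} The multiplicities of $Q$ and $Q'$ agree up to order.

{\rm (3).} If all $n_j\ge2$, there is a permutation $\sigma$ of $\{1,\dots,s\}$, either the identity or the reversal, such that $n'_{\sigma(j)}=n_j$ and $\{\sigma(i),\sigma(i+1)\}=\{\rho(i),\rho(i)+1\}$.
\end{PROP}

\begin{proof}
(1). Let $\alpha_1,\dots,\alpha_s$ be the basis of $H_1(K;\ZZ)$ dual to the $\delta_l$. Fix $i<s$ and put $t=\lambda_i^{-1/2}$. On $\ell^2$ with basis $(\epsilon_j)_{j\ge0}$ define
$$a\epsilon_j=(1-t^{2j+2})^{1/2}\epsilon_{j+1},\qquad b\epsilon_j=(-t)^j\epsilon_j,\qquad v=\begin{pmatrix}a&b\\tb&a^*\end{pmatrix}.$$
The matrix $v$ is unitary; it is a variant of the standard representation of $C(SU_q(2))$ in \cite{Wo}. Place $v$ in two coordinates with eigenvalues $q_i,q_{i+1}$, and the identity in the others. The resulting unitary satisfies $\tilde u=u$, so it defines a representation $\pi$.

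Modulo compact operators, $\pi(y)$ is the Toeplitz operator $T_{\hat y\circ\gamma}$, where the loop $\gamma(z)=\diag(z,\bar z)$ has class $\alpha_i$. Hence $r_l(\pi\circ\phi)=\langle\delta'_l,f_*\alpha_i\rangle$. This number is zero for $l=s$, and it is non-negative for $l<s$ by Proposition 1. The same holds for $f^{-1}$. So $f_*$ maps the free commutative monoid on $\alpha_1,\dots,\alpha_{s-1}$ isomorphically onto that on $\alpha'_1,\dots,\alpha'_{s-1}$. Thus $f_*\alpha_i=\alpha'_{\rho(i)}$ for a permutation $\rho$, and (1) follows by duality.

(2). Let $\Sigma_j$ be the set of $g\in K$ whose $j$-th block has a multiple eigenvalue, and let $\Sigma=\bigcup_j\Sigma_j$. Let $\mathcal R$ be the space of representations of $A$ on $\CC^2$. We claim that $\mathcal R$ is a topological manifold near $\chi_g\oplus\chi_h$ if and only if $g^{-1}h\notin\Sigma$.

By Proposition 1, finite dimensional representations are block diagonal. So $\mathcal R=\prod_j\mathcal R_j$, where $\mathcal R_j$ is the set of unitaries in $M_{n_j}\otimes M_2$ with unitary partial transpose. Write an element of $M_{n_j}\otimes M_2$ as $\sum_{\mu=0}^3x_\mu\otimes\tau_\mu$, where $\tau_0=1$, $\tau_1=\diag(i,-i)$, $\tau_2$, $\tau_3$ are the quaternion units in $SU(2)$. The $\tau_\mu^t$ are simultaneously unitarily conjugate to the $\tau_\mu^*$. So the element lies in $\mathcal R_j$ exactly when $\sum x_\mu\otimes\tau_\mu$ and $\sum x_\mu\otimes\tau_\mu^*$ are unitary, that is, when
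$$\sum_\mu x_\mu x_\mu^*=1,\qquad x_\mu x_\nu^*=x_\nu x_\mu^* .$$
For invertible $x_0$, this says that the matrices $y_k=x_0^{-1}x_k$ ($k=1,2,3$) are Hermitian and commute, and that $x_0(1+\sum y_k^2)^{1/2}$ is unitary. This open part of $\mathcal R_j$ is therefore homeomorphic to $U(n_j)\times C_{n_j}$, where $C_N$ is the space of commuting triples of Hermitian $N\times N$ matrices.

Near a triple with simple joint spectrum, $C_N$ is a manifold. Near a triple with exactly one coincidence of joint eigenvalues, it is the product of a manifold and the traceless part of $C_2$. The latter is the set of real $3\times3$ matrices of rank at most one, which is the cone over $(S^2\times S^2)/\pm1$. So a point of $\prod_jC_{n_j}$ with exactly one coincidence has $2$-torsion in its local homology, and this persists after multiplying by a manifold. Such points are dense among those with some coincidence, and the non-manifold points form a closed set. Hence the manifold points in our chart are those without coincidences.

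Multiplication by $1\otimes\diag(1,z)$, $|z|=1$, is a homeomorphism of $\mathcal R$ which sends $\chi_g\oplus\chi_h$ to $\chi_g\oplus\chi_{zh}$. We may thus assume that $x_0=(g+h)/2$ is invertible. Then $y_2=y_3=0$ and $y_1$ is the Cayley transform of $g^{-1}h$. The claim follows.

Consequently $f(g\Sigma)=f(g)\Sigma'$ for all $g$. Suppose $n_j\ge2$. The elements of $\Sigma_j$ with exactly one coincidence in block $j$ form a connected manifold of dimension $\dim K-3$, dense in $\Sigma_j$. The pairwise intersections of the $\Sigma'_k$ have dimension at most $\dim K-6$. In a connected manifold, a closed set of codimension at least two has connected and dense complement \cite[Ch.~IV]{HW}. Hence $f(g\Sigma_j)$ lies in a single $f(g)\Sigma'_k$. Applying the same argument to $f^{-1}$, we get
$$f(g\Sigma_j)=f(g)\Sigma'_{\sigma(j)}$$
for a bijection $\sigma$ from $\{j:n_j\ge2\}$ onto $\{k:n'_k\ge2\}$. The set of $g$ giving a particular $\sigma$ is closed and $K$ is connected, so $\sigma$ does not depend on $g$.

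The set $\{h:h\Sigma_j=\Sigma_j\}$ is the inverse image of a proper closed normal subgroup of the simple group $PU(n_j)$. So it is the kernel of $K\to PU(n_j)$. Therefore $f$ descends to homeomorphisms
\begin{equation}\label{PU}
PU(n_j)\longrightarrow PU(n'_{\sigma(j)}).
\end{equation}
This gives $n'_{\sigma(j)}=n_j$, and (2) follows because $s=s'$.

(3). Fix $i<s$. Choose two coordinates for each of $q_i,q_{i+1}$, and identify their span with $\CC^2\otimes\CC^2$ so that $Q$ acts as $\diag(q_i,q_{i+1})\otimes1$. The rank one projections $p\in M_2$ form a sphere $S^2$. The matrix $v\otimes p+1\otimes(1-p)$, extended by the identity, defines a representation $\pi_p$, since passing from $u$ to $\tilde u$ only replaces $p$ by $p^t$. Its Toeplitz symbol is
$$\gamma:S^2\times S^1\to K,\qquad \gamma(p,z)=\diag(zp+1-p,\ \bar zp+1-p).$$

The map $(p,z)\mapsto zp+1-p$ into $PU(2)=SO(3)$ is the parametrization by axis and angle, which has degree $\pm2$. For $N\ge2$ the maps $U(2)\to U(N)\to PU(N)$ are isomorphisms on rational $H^3$. So for $j=i,i+1$, the projection of $\gamma$ to $PU(n_j)$ is non-zero on rational $H^3$. By (\ref{PU}), the same is true of the projection of $f\circ\gamma$ to $U(n'_{\sigma(j)})$, which is therefore not stably null-homotopic.

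By Bott periodicity, the Toeplitz index $K^1(S^2\times S^1)\to K^0(S^2)$ is an isomorphism. Hence $\pi_p\phi(u'^{(\sigma(j))})$ cannot be unitary for all $p$. On the other hand, $r_l(\pi_p\circ\phi)=0$ for $l\ne\rho(i)$. By Proposition 1, $\pi_p\phi(u'^{(k)})$ is then unitary unless $k\in\{\rho(i),\rho(i)+1\}$. Thus $\{\sigma(i),\sigma(i+1)\}=\{\rho(i),\rho(i)+1\}$. A permutation which sends neighbors to neighbors is the identity or the reversal.
\end{proof}

\section{Representations of $A_u(Q)$ with large kernels}

We now show that for a narrow gap the constant in Proposition 1 is optimal, and that it remains so when $a_l$ is changed by an element of the commutator ideal.

Let $X$ be a closed manifold. We use Hilbert bundles of the form $G_0\oplus\bigoplus_\nu\ell^2\otimes G_\nu$, with finitely many Hermitian vector bundles $G_\nu$ over $X$. A {\em symbol} is a unital $*$-homomorphism from $C(K)$ to the continuous sections of the associated bundle of Calkin algebras. It is {\em elementary} if it is homotopic, through symbols, to
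$$y\mapsto\bigoplus_\nu T_{y\circ\gamma_\nu}\otimes1_{G_\nu}$$
for some loops $\gamma_\nu$ in $K$ which do not depend on the point of $X$.

An {\em elementary family} is a family $\pi=(\pi_x)_{x\in X}$ of essentially commutative representations on such a bundle, with each $\pi_x(y)$ norm continuous in $x$, whose symbol is elementary. If $y$ is a square matrix over $A$ and $\hat y$ is invertible, then homotopy invariance of the index gives
\begin{equation}\label{Ind}
\Ind\pi(y)=-\sum_\nu\langle[\det\hat y],\gamma_\nu\rangle\,[G_\nu]\ \in K^0(X).
\end{equation}
So the index bundle is an additive function of $[\det\hat y]\in H^1(K;\ZZ)$.

\begin{PROP}
Let $\lambda_i$ be narrow, and let $d,d'$ be coprime positive integers with $\lambda_i\le d'/d<\lfloor\lambda_i\rfloor+1$. Then there are a closed manifold $X$, vector bundles $E,E'$ of ranks $d,d'$, and an elementary family $\pi$ over $X$ such that
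$$\Ind\pi(a_i)=[E]-[E'],\qquad c_{dd'}(\Hom(E,E'))\ne0 .$$
\end{PROP}

We need two lemmas. The manifold in the first is a moduli space of Kronecker modules, in the moment map description of King \cite{Ki}.

\begin{LM}
Let $m\ge5$, and let $d,d'$ be coprime with $1<d'/d<m-3$. There are Hermitian bundles $E,E'$ of ranks $d,d'$ over a closed manifold $X$, with $c_{dd'}(\Hom(E,E'))\neq0$, and bundle maps $b_1,\dots,b_{m-1}:E\to E'$ such that
\begin{equation}\label{mom}
\sum_kb_kb_k^*=1,\qquad\sum_kb_k^*b_k=d'/d .
\end{equation}
\end{LM}

\begin{proof}
Let $Y$ be the compact set of solutions of (\ref{mom}) in $\Hom(\CC^d,\CC^{d'})^{m-1}$. It is a central level set of the moment map for $G=(U(d)\times U(d'))/{\mathbb T}$. If $(g,g')$ fixes a point of $Y$, then the $b_k$ and $b_k^*$ preserve each pair of eigenspaces $V,V'$ of $g,g'$ for a common eigenvalue. Taking traces in (\ref{mom}) gives $\dim V'=(d'/d)\dim V$. By coprimality $(g,g')$ is scalar. So $G$ acts freely, and $X=Y/G$ is a closed symplectic manifold by Marsden--Weinstein reduction \cite{MW}.

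Choose integers with $\mu d+\mu'd'=1$, and identify $G$ with the subgroup on which $(\det g)^\mu(\det g')^{\mu'}=1$. Let $E,E'$ be the bundles associated with $\CC^d,\CC^{d'}$. The $b_k$ are then bundle maps.

At a point of $Y$ with $b_{m-1}=0$, all directions in which only $b_{m-1}$ varies are tangent to $Y$. They form a complex subspace, symplectically orthogonal to the other coordinates. So the section $b_{m-1}$ is transverse to zero, its zero set $X_0$ is a symplectic submanifold, and the symplectic and complex orientations of its normal bundle agree. With $\omega$ the symplectic form,
$$\int_Xc_{dd'}(\Hom(E,E'))\,\omega^{\dim X_0/2}=\int_{X_0}\omega^{\dim X_0/2}.$$
It remains to see that $X_0$ is not empty.

Cut $[0,dd']$ into $d$ intervals $I_y$ of length $d'$, and also into $d'$ intervals $J_x$ of length $d$. Number the pieces of the common refinement from left to right. For $k\le m-2$, let the $(x,y)$ entry of $b_k$ be $(|I_y\cap J_x|/d)^{1/2}$ if $I_y\cap J_x$ is a piece whose number is $k$ modulo $m-2$, and zero otherwise. Every interval contains at most $m-2$ pieces, so $b_k$ has at most one non-zero entry in each row and column. Hence (\ref{mom}) holds with $b_{m-1}=0$.
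\end{proof}

\begin{LM}
Let $m\ge5$ and $M\ge2m^2$. Let $F$ be a Hermitian vector bundle over $X$, and $P$ a subbundle of $\CC^m\otimes F\subset\CC^M\otimes F$. Then there are a Hilbert bundle $H$ and an $M\times M$ matrix $D$ of norm continuous maps $H\to F\oplus H$ such that

{\rm (i)} $D^t=D$;

{\rm (ii)} $D$ is an isometry of $\CC^M\otimes H$ onto $(\CC^M\otimes(F\oplus H))\ominus P$;

{\rm (iii)} modulo compact operators, $D$ defines an elementary symbol for $U(M)$.
\end{LM}

\begin{proof}
The bundle $H$ will be an orthogonal sum of bundles of finite rank, called {\em cells}. We count $F$ as a cell too. For unit vectors $\xi,\zeta\in\CC^M$ and a map $x:G\to G'$ between cells, the {\em term}
$$[\xi,\zeta;x]=\xi\zeta^t\otimes x$$
maps the {\em input} $\bar\zeta\otimes G$ to the {\em output} $\xi\otimes G'$. Its transpose is $[\zeta,\xi;x]$. We build $D$ as a sum of unitary blocks with mutually orthogonal inputs and mutually orthogonal outputs, so that every term occurs together with its transpose.

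Let $e_1,\dots,e_m$ be the basis of $\CC^m$. Choose further distinct standard basis vectors $e'_l,e''_l$ ($1\le l\le m$) and $h_\alpha$ ($1\le\alpha\le3\binom m2+m$). In all these are $(3m^2+5m)/2\le M$ vectors.

{\em Step 1.} Let $W=(\CC^m\otimes F)\ominus P$, and let $y_k:W\to F$ be the components of the inclusion, so that $\sum y_k^*y_k=1$. Take as cells $m$ copies $W_l$ of $W$, and a copy $W'$ of $\{(w_l)\in W^m:\sum w_l=0\}$. The first block is the unitary
$$\bigoplus_le'_l\otimes W_l\longrightarrow W\oplus(e''_1\otimes W')$$
whose two components are $m^{-1/2}\sum w_l$ and the orthogonal projection. The first component is the sum of the terms $[e_k,e'_l;m^{-1/2}y_k]$ from $W_l$ to $F$.

{\em Step 2.} Fix $l$. The transposes of these terms form the row
$$m^{-1/2}(y_1,\dots,y_m):\ \CC^m\otimes W_l\to e'_l\otimes F.$$
Below it we place the rows
$$(3m)^{-1/2}(e_k-\omega e_{k'})^t\otimes(y_k+\bar\omega y_{k'})\qquad(k<k',\ \omega^3=1),$$
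$$e_k^t\otimes\big((1-m^{-1})(1-y_k^*y_k)\big)^{1/2}\qquad(1\le k\le m).$$
For given $k<k'$, the three rows contribute $-m^{-1}y_k^*y_{k'}$ to the $(k,k')$ entry of the Gram matrix. They contribute $m^{-1}(y_k^*y_k+y_{k'}^*y_{k'})$ to each of the entries $(k,k)$ and $(k',k')$. It follows that all the rows together form an isometry.

Index the added rows by $\alpha$, and regard each as a term $[h_\alpha,\zeta_\alpha;x_\alpha]$, with $\zeta_\alpha\in\CC^m$, from $W_l$ to a new cell $W_{l\alpha}$. Let the new cell $W''_l$ be a copy of the orthogonal complement of the range of the isometry. We get a unitary block
$$(\CC^m\otimes W_l)\oplus(e''_l\otimes W''_l)\longrightarrow(e'_l\otimes F)\oplus\bigoplus_\alpha h_\alpha\otimes W_{l\alpha}.$$

The terms $[\xi,\zeta;x]$ whose transposes are still missing are the following.
$$\begin{array}{c|c|c|c}
(\xi,\zeta)&x&\text{input of transpose}&\text{output of transpose}\\ \hline
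(e''_1,e'_l)&W_l\to W'&e''_1\otimes W_l&e'_l\otimes W'\\
(h_\alpha,\zeta_\alpha)&W_l\to W_{l\alpha}&h_\alpha\otimes W_l&\zeta_\alpha\otimes W_{l\alpha}\\
(e'_l,e''_l)&W''_l\to F&e'_l\otimes W''_l&e''_l\otimes F\\
(h_\alpha,e''_l)&W''_l\to W_{l\alpha}&h_\alpha\otimes W''_l&e''_l\otimes W_{l\alpha}
\end{array}$$
The listed inputs are orthogonal to each other and to those already used. The same holds for the outputs, which are also orthogonal to $P$. In every case $\xi\perp\zeta$ and $\|x\|\le1$.

{\em Step 3.} Take one of these terms, with $x:G\to G'$. Add cells $Z_0,Z_1,\dots$, which are copies of $G$ for even index and of $G'$ for odd index. Put $x_j=x$ for even $j$ and $x_j=-x^*$ for odd $j$. For $j\ge1$ add the unitary block
$$\begin{pmatrix}x_{j-1}&(1-x_{j-1}x_{j-1}^*)^{1/2}\\(1-x_{j-1}^*x_{j-1})^{1/2}&x_j\end{pmatrix}:\
\begin{matrix}\bar\xi\otimes Z_{j-1}\\ \oplus\\ \bar\zeta\otimes Z_j\end{matrix}\ \longrightarrow\
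\begin{matrix}\zeta\otimes Z_{j-2}\\ \oplus\\ \xi\otimes Z_{j-1}\end{matrix}.$$
For $j=1$ the first input is to be read as $\bar\xi\otimes G$, and the first output as $\zeta\otimes G'$. The upper left term of the first block is the missing transpose. That of each later block is the transpose of the lower right term of its predecessor. The other terms are their own transposes. On every $Z_j$ add also the terms $[\eta,\eta;1]$, where $\eta$ runs over an orthonormal basis of $\{\xi,\zeta\}^\perp$.

Identify $\bigoplus Z_j$ with $\ell^2\otimes(G\oplus G')$. Up to finite rank, we have added the Toeplitz operator with symbol
$$(\xi\xi^t+\bar z\zeta\zeta^t)\otimes(1-N^*N)^{1/2}+(\xi\zeta^t+\zeta\xi^t)\otimes N+\sum_\eta\eta\eta^t\otimes1,$$
where $N=\left(\begin{smallmatrix}0&-x^*\\ \bar zx&0\end{smallmatrix}\right)$. Since $N^*=-zN$, this is a unitary matrix whose entries generate a commutative $C^*$-algebra. Scaling $x$ to zero deforms it, through such matrices, to the fixed loop $\xi\xi^t+\bar z\zeta\zeta^t+\sum\eta\eta^t$.

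{\em Step 4.} We disregard the inputs in $F$, and count $P$ as a used output. Only finitely many cells $G$ now have unused inputs or outputs, and these have the form $V\otimes G$ for fixed subspaces $V\subset\CC^M$. Split each $V$ into orthogonal lines.

For an unused input $\bar\zeta\otimes G$, add copies $G^1,G^2,\dots$ of $G^0=G$ and the terms $[\zeta,\zeta;1]$ from $G^j$ to $G^{j+1}$, $j\ge0$. For an unused output $\zeta\otimes G$, do the same with terms from $G^{j+1}$ to $G^j$. In both cases add $[\eta,\eta;1]$ on each $G^j$ with $j\ge1$, where $\eta$ runs over an orthonormal basis of $\zeta^\perp$. Up to finite rank these are Toeplitz operators of fixed loops. Every input and output is now used exactly once, and (i)--(iii) hold.
\end{proof}

\begin{proof}[Proof of Proposition 3]
Put $m=\lfloor\lambda_i\rfloor+4$ and $t=\lambda_i^{-1/2}$. Suppose first that $M=n_{i+1}\ge2m^2$. We use one coordinate with eigenvalue $q_i$, numbered $0$, and the coordinates $1,\dots,M$ with eigenvalue $q_{i+1}$. In all others $u$ will be the identity. It suffices to construct a unitary $u$ with $\tilde u=u$, that is,
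\begin{equation}\label{sym}
u_{k0}=tu_{0k},\qquad u_{kl}=u_{lk}\qquad(k,l\ge1).
\end{equation}

Take $X,E,E',b_k$ from Lemma 1, and put
$$\kappa=(\lambda_id/d')^{1/2}\le1,\qquad \beta_j=(-t)^j(1-\kappa^2)^{1/2},\qquad \theta_j=(1-\beta_{j+1}^2)^{1/2}.$$
Let $H_0$ be the sum of copies $E_j,E'_j$ ($j\ge0$) of $E,E'$, and let $F=E_0\oplus E'_0$. Define a matrix $w$ of operators on $H_0$ as follows, all unspecified components being zero.
\begin{itemize}
\item $w_{00}$ is $1:E_{j+1}\to E_j$ and $\theta_j:E'_j\to E'_{j+1}$.
\item $w_{0k}=\kappa b_k:E_0\to E'_0$ for $1\le k<m$, and $w_{0m}=\beta_j$ on $E'_j$.
\item $w_{k0}=tw_{0k}$ for $k\ge1$.
\item $w_{mm}$ is $\theta_j:E'_{j+1}\to E'_j$, and the identity on $E_j$ for $j\ge1$.
\item $w_{kk}$ is the identity on $H_0\ominus F$ for $k\ne0,m$.
\end{itemize}
Then $w$ satisfies (\ref{sym}). Apart from identity maps, it is the direct sum of the unitaries
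$$\begin{pmatrix}\theta_j&\beta_{j+1}\\-\beta_{j+1}&\theta_j\end{pmatrix}:(e_0\otimes E'_j)\oplus(e_m\otimes E'_{j+1})\to(e_0\otimes E'_{j+1})\oplus(e_m\otimes E'_j),$$
the column $(t\kappa b_k):e_0\otimes E_0\to\CC^{m-1}\otimes E'_0$, and the row
$$(\kappa b_1,\dots,\kappa b_{m-1},\beta_0):(\CC^{m-1}\otimes E_0)\oplus(e_m\otimes E'_0)\to e_0\otimes E'_0 .$$
By (\ref{mom}), the column is an isometry and the row is a coisometry.

Let $P_1$ be the sum of the range of the column and $e_m\otimes E'_0$, and let $P_2$ be the initial space of the row. Both are subbundles of $\CC^m\otimes F$. The partial isometry $w$ has cokernel $(\CC^M\otimes F)\ominus P_1$ and kernel $(\CC^M\otimes F)\ominus P_2$. Apply Lemma 2 to $P_1$ and $P_2$ to get $(H_1,D_1)$ and $(H_2,D_2)$. On $H_0\oplus H_1\oplus H_2$ put
$$u=w+D_1+D_2^*+e_0e_0^t\otimes1_{H_1\oplus H_2}.$$
This matrix is unitary and satisfies (\ref{sym}). Modulo compact operators, $w$ is a diagonal matrix of shifts and identities, so the family is elementary. The operator $u_{00}$ has kernel $E$ and cokernel $E'$, whence $\Ind\pi(a_i)=[E]-[E']$.

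If instead $n_i\ge2m^2$, carry out the construction for $Q^{-1}$ and replace $u$ by $u^*$, which satisfies the relations for $Q$. The required corner is the adjoint of the one complementary to the corner just considered. Taking the complement and taking the adjoint each change the sign of the index bundle.
\end{proof}

The last ingredient is the Thom--Porteous formula, applied to Fredholm families as in Koschorke \cite{Ko}.

\begin{LM}
Let $T$ be a norm continuous Fredholm family over $X$ with $\Ind T=[E]-[E']$, where $E,E'$ have ranks $d,d'$. If $c_{dd'}(\Hom(E,E'))\ne0$, then $\dim\ker T_x\ge d$ for some $x$.
\end{LM}

\begin{proof}
Choose a finite rank subbundle $V'$ of the target which is transverse to the range of every $T_x$. Then $V=T^{-1}(V')$ is a vector bundle and $[V]-[V']=\Ind T$. Let $S$ be the tautological bundle on the Grassmann bundle of $d$-planes in $V$. By the Thom--Porteous formula \cite[\S14.4]{Fu}, the top Chern class of $\Hom(S,V')$ pushes forward to
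$$\det\big(c_{d'+j-k}(V'-V)\big)_{1\le k,j\le d}.$$
This class depends only on $\Ind T$. The same formula for $E,E'$ identifies it with $c_{dd'}(\Hom(E,E'))$. So the section $T|_S$ of $\Hom(S,V')$ has a zero.
\end{proof}

\begin{proof}[Proof of Theorem 1]
If $Q\sim Q'$, even the quantum groups are isomorphic \cite{W}. Conversely, let $\phi:A_u(Q')\to A_u(Q)$ be an isomorphism, and take $\rho$ from Proposition 2. Fix $i<s$, and let $d,d',\pi$ be as in Proposition 3. By Proposition 2(1), formula (\ref{Ind}) and $\Ind\pi(u)=0$,
$$\Ind\pi(\phi(a'_{\rho(i)}))=\Ind\pi(a_i)=[E]-[E'].$$
By Lemma 3, some $\pi_x(\phi(a'_{\rho(i)}))$ has a kernel of dimension at least $d$. Proposition 1, applied to $\pi_x\circ\phi$, gives
$$d'-d\ \ge\ (\lambda'_{\rho(i)}-1)\,d .$$
Letting $d'/d$ decrease to $\lambda_i$, we obtain $\lambda'_{\rho(i)}\le\lambda_i$.

The two multiplicities adjacent to $\lambda'_{\rho(i)}$ are $n_i$ and $n_{i+1}$. This follows from Proposition 2(2) if $s=2$, and from Proposition 2(3) otherwise. So $\lambda'_{\rho(i)}$ is narrow as well, and the same argument for $\phi^{-1}$ gives $\lambda'_{\rho(i)}=\lambda_i$. By Proposition 2 again, the sequences $(n_1,\lambda_1,\dots,n_s)$ of $Q$ and $Q'$ agree up to reversal.
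\end{proof}

\section{The $C^*$-algebras $A_u(Q)$ for $n=2$}

The hypothesis on the gaps in Theorem 1 cannot be dropped. The following is an analog of the $q$-independence of $C(SU_q(2))$ in \cite{Wo}, and it also rests on polar decomposition.

\begin{THM}
Let $0<t<1$. Then $A_u(\diag(t^2,1))$ is the universal unital $C^*$-algebra generated by isometries $S,R$ and elements $b_0,c_0$ with
$$b_0b_0^*=c_0c_0^*=1-SS^*,\qquad b_0^*b_0=c_0^*c_0=1-RR^* .$$
Hence the positive matrices in $GL(2,\CC)$ give exactly two $C^*$-algebras $A_u(Q)$, according as $Q$ is scalar or not.
\end{THM}

\begin{proof}
Write $u=\left(\begin{smallmatrix}a&b\\tc&d\end{smallmatrix}\right)$, so that $\tilde u=\left(\begin{smallmatrix}a&c\\tb&d\end{smallmatrix}\right)$. The relations are $bb^*=cc^*=:h$ and $b^*b=c^*c=:k$, together with
\begin{equation}\label{two}
\begin{gathered}
aa^*=1-h,\quad a^*a=1-t^2k,\quad d^*d=1-k,\quad dd^*=1-t^2h,\\
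a^*b=-tc^*d,\qquad bd^*=-tac^*,
\end{gathered}
\end{equation}
and the last two with $b,c$ exchanged. Every identity below also holds with $b,c$ exchanged.

The elements $S=a(1-t^2k)^{-1/2}$ and $R=d^*(1-t^2h)^{-1/2}$ are isometries. Since $c^*h=kc^*$, the last line of (\ref{two}) is equivalent to $S^*b=-tc^*R^*$ and $bR=-tSc^*$. Therefore
$$b_0:=b+tSc^*R^*=(1-SS^*)b=b(1-RR^*).$$
From $h=1-aa^*$ and $k=1-d^*d$ we get $b_0b_0^*=1-SS^*$ and $b_0^*b_0=1-RR^*$.

Conversely, let $S,R,b_0,c_0$ be given. By the contraction principle, the equations
$$b=b_0-tSc^*R^*,\qquad c=c_0-tSb^*R^*$$
have a unique solution. Since $S^*b_0=0=b_0R$, it satisfies $S^*b=-tc^*R^*$, $bR=-tSc^*$, and
$$bb^*=1-SS^*+t^2Sc^*cS^*,\qquad b^*b=1-RR^*+t^2Rcc^*R^* .$$
Hence $\|bb^*-cc^*\|=t^2\|b^*b-c^*c\|=t^4\|bb^*-cc^*\|$, so both differences vanish. The same identities give $\|b\|\le1$. Now $a=S(1-t^2k)^{1/2}$ and $d=(1-t^2h)^{1/2}R^*$ satisfy (\ref{two}). The two constructions are inverse to each other.

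Finally, the space of characters is $U(2)$ for scalar $Q$ and ${\mathbb T}^2$ otherwise.
\end{proof}

\section{The algebras $\cA_u(Q)$ for arbitrary positive $Q$}

The isomorphisms of Theorem 2 use infinite series. Without completion there are no exceptions.

\begin{THM}
Let $Q,Q'$ be any positive invertible matrices. Then $\cA_u(Q)$ and $\cA_u(Q')$ are isomorphic as associative $\CC$-algebras if and only if $Q\sim Q'$.
\end{THM}

\begin{proof}
Sufficiency follows from \cite{W}. By \cite{DK}, $\cA_u(Q)$ is the universal $*$-algebra on the defining relations. As an algebra it is thus universal for an invertible matrix $u$ with
\begin{equation}\label{alg}
(u^t)^{-1}=Q(u^{-1})^tQ^{-1}.
\end{equation}
Its characters $\chi_g$ form the variety $G=\prod_jGL(n_j,\CC)$. An algebra isomorphism induces an isomorphism of varieties $f:G\to G'$. Since $u\mapsto gu$ defines an automorphism for each $g\in G$, we may assume $f(1)=1$.

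Consider the linear functionals $\partial$ with $\partial(xy)=\chi_g(x)\partial(y)+\partial(x)\chi_h(y)$; such cocycles are also computed in \cite{DFKS,BFGKT}. They correspond to the matrices $Z=\partial(u)$ which satisfy the linearization of (\ref{alg}), namely
$$h^{-1}Zg^{-1}=Q^{-1}g^{-1}Zh^{-1}Q .$$
This says that $g^{-1}Z$ commutes with $h^{-1}gQ$. Let $\nu(x)$ be the dimension of the commutant of $x$ in the full matrix algebra. It follows that
$$\nu(h^{-1}gQ)=\nu(f(h)^{-1}f(g)Q')\qquad(g,h\in G).$$
The maximum $n^2$ of $\nu$ is attained exactly at the scalars. Hence $n=n'$ and $f(\CC^*gQ)=\CC^*f(g)Q'$. In particular $f$ maps cosets of $\CC^*$ onto cosets, and $f(Q)\in\CC^*Q'$. Taking $h=1$ and $g=xQ^{-1}$ also gives $\nu(f(x))=\nu(x)$.

The invertible regular functions on $G$ which equal $1$ at the identity and are constant on cosets of $\CC^*$ are the functions $\prod_j(\det g_j)^{k_j}$ with $k$ in
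$$\Gamma=\Big\{k\in\ZZ^s:\sum_jn_jk_j=0\Big\}.$$
So $f^*:\Gamma'\to\Gamma$ is an isomorphism and $s=s'$. The case $s=1$ is now settled. For $s\ge2$ we claim that the eigenvalues of $Q'$ can be renumbered so that $n'_j=n_j$ and $f^*=\pm1$. This is clear for $n=2$, so let $n\ge3$.

By the Jordan form, $\nu(x)\ge(n-1)^2+1$ if and only if $x$ is a scalar plus a matrix of rank at most one. For $x\in G$ that matrix lies in a single block $j$. The corresponding sets $P_j\subset G$ are closed and irreducible, have dimension $2n_j$, and meet each other only in the scalars. They are therefore the irreducible components of a set preserved by $f$. After renumbering, $f(P_j)=P'_j$ and $n_j=n'_j$.

An element $k\in\Gamma$ is constant on $P_j$ exactly when $k_j=0$. Hence $f^*$ multiplies each coordinate $k_j$ by a constant. Up to a factor, the only linear relation among these coordinates is $\sum n_jk_j=0$, so the constants are equal. Thus $f^*=\pm1$, as claimed.

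Evaluate the function $(\det g_i)^{n_j}(\det g_j)^{-n_i}$ at $f(Q)\in\CC^*Q'$. We get
$$(q'_i/q'_j)^{n_in_j}=(q_i/q_j)^{\pm n_in_j},$$
with the same sign for all $i,j$. Since the eigenvalues are positive, $Q\sim Q'$.
\end{proof}

\noindent{\em Concluding Remarks.}
(1). If all $n_j\ge2$, then Proposition 2 shows, with no condition on the gaps, that the $C^*$-algebra determines the ordered sequence $(n_1,\dots,n_s)$ up to reversal. The proof of Theorem 1 then recovers each narrow gap separately.

(2). We have not classified the $C^*$-algebras for $n\ge3$ outside the range of Theorem 1. In particular the case of simple spectrum is left open. Large gaps will need a different invariant. Indeed, the entries of the block $C$ in the proof of Proposition 1 have norm at most $\lambda_l^{-1/2}$, so for $\lambda_l>n^2/4$ the corner $a_l$ is injective in every representation.

(3). Theorems 1 and 2 concern the universal $C^*$-algebras. We make no claim about the reduced ones, or about the family $B_u(Q)$ of \cite{W}.

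\end{document}
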